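\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\ve{\varepsilon}
\def\vp{\varphi}
\def\R{{\mathbb{R}}}
\def\s{\sigma}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\A{\mathcal A}
\def\one{\mathbf 1}

\begin{document}
\title[Reaction diffusion equations with multiplicative noise]
{A critical reaction separates blow-up from global existence under
multiplicative white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $u_t=u_{xx}+f(u)+\s(u)\dot W$ on an interval, with time--space
white noise. For $\s>0$ and increasing $f$, Osgood's condition forces blow-up
with probability one, from every initial datum, as long as $\s^4$ is at most a
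small multiple of $u^3f$. This is optimal up to the constant. For regular $\s$
of superlinear power growth, the noise alone produces blow-up if and only if
$\int^\infty u^2\s^{-2}<\infty$. When the integral diverges, blow-up and global
existence are separated by a constant multiple of the reaction
$\s(u)^2/\int_1^u y^2\s(y)^{-2}dy$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about finite time blow-up for the equation
\begin{equation}\label{SPDE}
u_t=u_{xx}+f(u)+\s(u)\dot W(x,t),\qquad 0<x<1,
\end{equation}
with zero Dirichlet data. The noise $\dot W$ is white in time and space, the
functions $f\ge0$ and $\s$ are locally Lipschitz, and $T$ denotes the explosion
time.

Fern\'andez Bonder and Groisman \cite{BG} considered a positive constant $\s$
and a convex $f$ satisfying Osgood's condition
\begin{equation}\label{osgood}
\int^\infty\frac{dy}{f(y)}<\infty .
\end{equation}
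They proved that $T<\infty$ almost surely for every nonnegative initial datum.
Foondun and Nualart \cite{FN} showed that \eqref{osgood} is also necessary for
nondecreasing $f$. See \cite{DKZ} for global existence when $f=O(u\log u)$, and
\cite{FKN} for bounded $\s$ on the real line.

An unbounded $\s$ can either cause or prevent blow-up. For $f=0$ and
$\s=u^\gamma$, solutions are global if $\gamma<3/2$ (Mueller \cite{M1}) or
$\gamma=3/2$ (Salins \cite{S1}), and they explode with positive probability if
$\gamma>3/2$ (Mueller \cite{M2}, after Mueller and Sowers \cite{MS}). Joseph
and Ovhal \cite{JO} obtained explosion with positive probability from
\eqref{osgood} when $\s(u)/u\lesssim(f(u)/u)^{1/4-\eta}$ for some $\eta>0$,
under further regularity assumptions. For $f=u^p$, $p>1$, and $\s=u^\gamma$ on
the circle, Salins and Zhang \cite{SZ} proved explosion with positive
probability for $\gamma<(p+3)/4$ and for $\gamma\le p/2$, while Salins
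\cite{S2} proved global existence for $(p+1)/2<\gamma\le3/2$. It is conjectured
in \cite{SZ} that solutions are global in the remaining region, the line
$\gamma=(p+3)/4$ included. The picture is different for a noise that is
constant in space, see \cite{CZ}.

We first extend the theorem of \cite{BG} to the endpoint $\eta=0$. There is an
absolute constant $c_0>0$ such that solutions explode if $f$ is eventually
nondecreasing, satisfies \eqref{osgood}, and
\begin{equation}\label{quarter}
\max_{[y,2y]}\s^4\le c_0\,y^3f(y)\qquad\text{for large }y .
\end{equation}
When $\s$ does not vanish, this happens with probability one for every initial
datum. The precise statement, Theorem \ref{teo.osgood}, needs neither convexity
nor monotonicity.

We then look at what happens beyond \eqref{quarter}. Let
\begin{equation}\label{fc}
S(y)=\int_1^y\frac{z^2}{\s(z)^2}\,dz,\qquad f_c(y)=\frac{\s(y)^2}{S(y)} .
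\end{equation}
Suppose, for instance, that $\s$ is positive, bounded on $(-\infty,0]$ and
regularly varying of index larger than one. We prove the following.
\begin{itemize}
\item If $S(\infty)<\infty$, then $T<\infty$ almost surely for every $f\ge0$.
\item If $S(\infty)=\infty$, there is $\kappa_c\in(0,\infty)$ such that
$T=\infty$ almost surely when $\limsup f/f_c<\kappa_c$, and $T<\infty$ almost
surely when $\liminf f/f_c>\kappa_c$.
\end{itemize}
If $\s(0)=0$ we obtain the same statements with explosion of positive
probability, and with two constants in place of $\kappa_c$.

Thus, with no reaction, $\s=u^{3/2}(\log u)^\mu$ produces blow-up exactly when
$\mu>1/2$. For $f=\lambda u^p$ and $\s=u^\gamma$ we get global existence in the
whole region $(p+3)/4<\gamma\le3/2$. This is the conjecture of \cite{SZ} off the
critical line, for Dirichlet conditions. On the line the answer depends on
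$\lambda$, and the conjecture is false for $\gamma$ close to $3/2$. It also
follows that \eqref{quarter} is optimal up to the value of $c_0$. We do not
compute $\kappa_c$, and we do not decide the case $f\sim\kappa_cf_c$.

Here is a heuristic, in the spirit of the branching peaks of \cite{MS,M2}. At
height $H$ the noise acts on the length $\ell=H^2/\s(H)^2$ and in the time
$\ell^2$. The reaction is faster when $f(H)\ell^2\gg H$, which is
\eqref{quarter}. A peak has mass $H\ell$, and $S$ adds up these masses over the
dyadic heights. It plays the role of the accumulated variance of a critical
branching process.

The proofs use two tools. One is an It\^o inequality for truncations of $u$,
which have an infinite It\^o correction under white noise. The other is a family
of concave functionals of local averages of $u$. Several ingredients come from
earlier work. Concave functions of the total mass are used in \cite{S2}, and the
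finiteness of its quadratic variation in \cite{S1}. Bounded Lyapunov functions
in the manner of Khasminskii are used in \cite{SZ}, and dyadic levels in
\cite{M1,JO}. Our use of truncations is related to De Giorgi's method, adapted
to SPDEs in \cite{HWW}.

\subsection*{Organization of the paper}
Section \ref{formulation} fixes the setting and Section \ref{ito} proves the
It\^o inequality. Explosions due to the reaction are treated in Section
\ref{explosions}, and those due to the noise in Section \ref{noise}. Section
\ref{global} proves global existence. Section \ref{critical} contains the
threshold $\kappa_c$ and the examples.

\section{Formulation of the problem}\label{formulation}

The following assumptions are always in force:
\begin{equation}\label{H}
\begin{gathered}
f,\s:\R\to\R\text{ are locally Lipschitz},\qquad f\ge0,\\
\s>0\text{ on }(0,\infty),\qquad \s\text{ is bounded on }(-\infty,0].
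\end{gathered}
\end{equation}
A solution with datum $u_0\in C_0([0,1])$ is a continuous adapted process in
$C_0([0,1])$ such that
\begin{equation}\label{weak}
d\int\vp u\,dx=\int\big(\vp''u+\vp f(u)\big)dx\,dt+\int\vp\,\s(u)\,dW
\end{equation}
for all $\vp\in C^2([0,1])$ vanishing at $0$ and $1$. Truncating $f$ and $\s$ at
$\pm n$ gives a unique solution up to the time $T_n$ at which $\|u\|_\infty$
reaches $n$, see \cite{W}. We put $T=\lim T_n$. The solution is a strong Markov
process. Integrands that involve $u$ are set equal to zero after $T$.

We call \eqref{SPDE} \emph{global} if $T=\infty$ a.s.\ for every $u_0$. We call
it \emph{explosive} if $\P^{u_0}(T<\infty)>0$ for every $u_0\ge0$,
$u_0\not\equiv0$, and if moreover, in case $\s>0$ on $\R$,
$$
\P^{u_0}(T<\infty)=1\qquad\text{for every }u_0\in C_0([0,1]).
$$

We use four known facts.
\begin{itemize}
\item[(F1)] \emph{Comparison} \cite{DMP}. If two solutions have the same $\s$
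and $W$, and $f\le\tilde f$, $u_0\le\tilde u_0$, then $u\le\tilde u$ as long as
both exist.
\item[(F2)] \emph{Strong Feller property} \cite{PZ}. If $f,\s$ are bounded and
Lipschitz and $\inf\s>0$, then $u_0\mapsto\E^{u_0}\Psi(u(t))$ is continuous for
every $t>0$ and every bounded Borel $\Psi$.
\item[(F3)] \emph{Locality}. For predictable $s$, the distribution $s\dot W$
vanishes a.s.\ in the interior of $\{s=0\}$. Indeed, a stochastic integral
vanishes on the event where its quadratic variation does, and countably many
test functions suffice.
\item[(F4)] \emph{Minimum principle}. Let a continuous function on
$[t_1,t_2]\times[0,1]$ be nonnegative on the parabolic boundary, and a
distributional supersolution of the heat equation where it is negative. Then it
is nonnegative.
\end{itemize}

For $k\ge0$ we write $H_k=2^k$, $I_k=[H_k,2H_k)$ and
$$
f_k=\inf_{I_k}f,\quad \s_k=\sup_{I_k}\s,\quad \ell_k=\frac{H_k^2}{\s_k^2},\quad
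m_k=H_k\ell_k,\quad S_k=m_0+\dots+m_k .
$$
Some results assume that, for constants $a\ge0$ and $A\ge1$,
\begin{equation}\label{R}
A^{-1}(y/x)^{1+a}\le\frac{\s(y)}{\s(x)}\le A\,(y/x)^A,\qquad y\ge x\ge1 .
\end{equation}
By Potter's bounds this holds with some $a>0$ if $\s$ is regularly varying of
index larger than one.

The positive constants $c,C$, and those implicit in $\asymp$, depend at most on
$A$. Constants $C'$ may also depend on $f$, $\s$ and the objects fixed at the
start of a proof, but not on $u_0$. Under \eqref{R} we have $\s\asymp\s_k$ on
$I_k$, $\ell_{k+1}\asymp\ell_k\le C'$, $S_{k+1}\asymp S_k$, and $S\asymp S_k$ on
$I_k$ for $k\ge1$. We may assume $a\le1/4$. Then
$m_k\le C2^{(1-2a)(k-i)}m_i$ for $k\ge i$, and so
\begin{equation}\label{Sgrowth}
S_k\le C2^{(1-2a)(k-i)}S_i,\qquad k\ge i .
\end{equation}

The next lemma is a weighted form of \cite[Theorem 1.2]{S1}.

\begin{lema}\label{maximal}
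Let $\ell>0$, and let $\omega\equiv1$ or $\omega(x)=e^{|x-x_0|/(2\ell)}$. Let
$s$ be bounded and predictable, with $x$-support in a fixed compact set, and let
$Z$ solve
\begin{equation}\label{damped}
dZ=(Z_{xx}-\ell^{-2}Z)\,dt+s\,dW\quad\text{on }\R,\qquad Z(0)=0 .
\end{equation}
Then $t\mapsto\omega Z(t)$ is continuous in the supremum norm and, over
$\R_+\times\R$,
$$
\E\sup(\omega Z)^8\le C\ell\,\E\iint(\omega s)^8,\qquad
\E\iint(\omega Z)^2\le C\ell\,\E\iint(\omega s)^2 .
$$
\end{lema}

\begin{proof}
By scaling, take $\ell=1$. Let $\Gamma_t$ be the heat kernel of $\R$ and
$k_t(x)=e^{|x|/2-t}\Gamma_t(x)$, so that $k_t\le Ce^{-t/2}\Gamma_{2t}$. Since
$\omega(x)\le e^{|x-y|/2}\omega(y)$, the second bound follows from It\^o's
isometry. With $\star$ denoting convolution in time and space, the factorization
formula \cite{DPKZ} reads
$$
Z=c\,(t^{-4/5}e^{-t}\Gamma_t)\star Y,\qquad
Y=(t^{-1/5}e^{-t}\Gamma_t)\star(s\dot W).
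$$
The inequalities of H\"older, Burkholder and Young give
$$
\sup|\omega Z|\le C\|t^{-4/5}k_t\|_{L^{8/7}}\|\omega Y\|_{L^8},\qquad
\E\|\omega Y\|_{L^8}^8\le C\|t^{-1/5}k_t\|_{L^2}^8\,\E\|\omega s\|_{L^8}^8 .
$$
Both kernel norms are finite. Continuity follows by approximating $\omega Y$ in
$L^8$ by test functions.
\end{proof}

Let $P_t$ be the Dirichlet heat semigroup of $(0,1)$, and let $Z[s]$ be the
corresponding stochastic convolution of $s$. The kernel of $P_t$ is at most
$\Gamma_t$, so the same proof shows that $|s|\le N$ implies
\begin{equation}\label{small}
\E\sup_{t\le t_0}\|Z[s](t)\|_\infty^8\le CN^8t_0,\qquad t_0\le1 .
\end{equation}

\begin{lema}\label{below}
Let $K(t)=\|u^-(t)\|_\infty$. There are random variables $\xi_n$ with
$\E\xi_n\le C'$ such that, before $T$,
$$
K(t)\le K(n)+\xi_n\quad(n\le t\le n+1),\qquad K(n+1)\le\tfrac12K(n)+\xi_n .
$$
\end{lema}

\begin{proof}
Let $Z=Z[\s(u)\one_{\{u<0,\,t>n\}}]$ and
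$\xi_n=2\sup_{t\le n+1}\|Z(t)\|_\infty$. Put $h=-\xi_n/2-P_{t-n}u^-(n)$. Where
$u-Z<h$ we have $u<0$, so $u-Z$ is a supersolution there by (F3). By (F4),
$u-Z\ge h$. It remains to use \eqref{small} and $\|P_11\|_\infty\le1/2$.
\end{proof}

In particular $\max u(t)\to\infty$ as $t\uparrow T<\infty$. By (F1), $T$ can
only decrease when $f$ or $u_0$ is increased.

\section{An It\^o inequality}\label{ito}

Fix a smooth convex $\psi$ with $\psi(y)=0$ for $y\le5/4$ and $\psi(y)=y-3/2$
for $y\ge7/4$, and let $\psi_H(y)=H\psi(y/H)$. We shall replace $u$ by a nearby
process $v$ that feels no white noise where $\psi_H$ is curved. All constants in
this section are absolute, and $*$ is convolution in $x$.

\begin{lema}\label{chain}
Let $H>0$ and $s^0=\s(u)\one_{\{H\le u<2H\}}$. Let $\rho\in C_c^\infty(\R)$ be
even, possibly zero. Suppose that, between two stopping times and before $T$, a
continuous adapted $v$ satisfies $|v-u|\le H/8$ and, weakly in $(0,1)$,
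$$
dv=(v_{xx}+b)\,dt+(\s(u)-s^0)\,dW+\rho*(s^0dW),
$$
with $b$ predictable and locally bounded. Then for $0\le\vp\in C^2([0,1])$,
\begin{align*}
d\int\vp\psi_H(v)={}&\int\Big[\vp''\psi_H(v)+\vp\psi_H'(v)b
-\vp\psi_H''(v)\big(v_x^2-\tfrac12\rho^2*(s^0)^2\big)\Big]dx\,dt\\
&+\int\Big[\vp\,\s(u)\one_{\{u\ge2H\}}+s^0\,\rho*(\vp\psi_H'(v))\Big]dW .
\end{align*}
\end{lema}

\begin{proof}
The set $\{5H/4\le v\le7H/4\}$ lies in $O=\{H<u<2H\}$. The stochastic
convolution on $\R$ of $\rho*(s^0\dot W)$ is smooth in $x$. By (F3), its
difference with $v$ solves in $O$ a heat equation with locally bounded right
hand side. Hence $v_x$ exists and is continuous in $O$ after the initial time.

Let first $\vp$ have compact support in $(0,1)$, and work on a compact time
interval that excludes the initial time. Mollify $v$ in $x$ at scale $\ve$,
apply It\^o's formula to $\psi_H(v^\ve(t,x))$ and integrate against $\vp$. The
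Laplacian gives $\int\vp''\psi_H(v^\ve)-\vp\psi_H''(v^\ve)(v^\ve_x)^2$. For
$\ve$ below a random threshold, the $\ve$-neighbourhood of
$\{\psi_H''(v^\ve)\ne0\}$ stays in a compact subset of $O$, where
$\s(u)-s^0=0$. So only the smoothed noise enters the It\^o correction, and every
term converges in probability. We also have
$\psi_H'(v)(\s(u)-s^0)=\s(u)\one_{\{u\ge2H\}}$.

The initial time is reached by monotone convergence in the term with $v_x^2$. A
cutoff removes the restriction on $\vp$, since $v<5H/4$ near $x=0$ and $x=1$.
\end{proof}

From now on $\vp=\zeta^4$, where $\zeta\in C^2([0,1])$ and $0\le\zeta\le1$. Put
$L=\|\zeta'\|_\infty^2+\|\zeta''\|_\infty$ and $\vp_\ell=\vp+L^2\ell^4$. Then
\begin{equation}\label{phi}
|\vp''|\le CL\zeta^2,\qquad(\vp')^2\le CL\zeta^2\vp,\qquad
\vp(x)\le8\vp(y)+8L^2|x-y|^4 .
\end{equation}

\begin{prop}\label{itoineq}
Let $H>0$, $\bar\s\ge\max_{[H,2H]}\s$ and $\ell=H^2/\bar\s^2$. There are an
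adapted $v$ with $v(0)=u_0$ and $|v-u|\le H/8$, a predictable $\theta$, and an
adapted increasing $\A\ge0$ such that, for $t<T$,
\begin{align*}
\int\vp\psi_H(v(t))\le{}&\int\vp\psi_H(u_0)+\int_0^t\!\!\int\Big[\vp''\psi_H(v)
+\big(\vp f(u)+CL\zeta^2H\big)\one_{\{u\ge H\}}\Big]\\
&+\int_0^t\!\!\int\theta\,\s(u)\,dW+\A_t .
\end{align*}
Here $\theta=0$ where $u<H$, $\theta=\vp$ where $u\ge2H$, and
$0\le\theta\le8\vp_\ell$ everywhere. For an absolute constant $C_*$ and every
stopping time $\tau$,
\begin{equation}\label{error}
\E\A_\tau\le C_*\frac{\bar\s^4}{H^3}\,
\E\int_0^\tau\!\!\int\vp_\ell\,\one_{\{H\le u<2H\}} .
\end{equation}
\end{prop}

\begin{proof}
Consider the nonempty cells $D_i=[i\ell,(i+1)\ell)\cap[0,1]$ and the weights
$\omega_i(x)=e^{|x-i\ell|/(2\ell)}$. Let $Z_i$ solve \eqref{damped} with
$s=s^0\one_{D_i}$, except that it is reset to zero each time
$\|\omega_iZ_i\|_\infty$ reaches $H/96$. Let $n_i$ be the number of resets up to
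time $\tau$, and let $e_i=\E\int_0^\tau\int_{D_i}\one_{\{H\le u<2H\}}$.

Apply Lemma \ref{maximal} to the part of the noise that lies before $\tau$ and
between two consecutive resets, and add up over these intervals. Since
$\bar\s^2=H^2/\ell$, we get
\begin{equation}\label{resets}
\E n_i\le C\ell^{-3}e_i,\qquad
\E\int_0^\tau\!\!\int_\R\omega_i^2Z_i^2\le CH^2e_i .
\end{equation}
In particular the resets do not accumulate. As $\sum_i\omega_i^{-1}\le6$, the
sum $Z=\sum_iZ_i$ satisfies $|Z|\le H/16$.

Let $\rho\le C/\ell$ be a smooth even probability density supported in
$[-\ell,\ell]$, and define $v=u-Z+\rho*Z$. We have $Z-\rho*Z=\Xi_x$, where
$\Xi=\chi*Z$ and $\chi(x)=\one_{\{x>0\}}-\int_{-\infty}^x\rho$. Note that
$|\chi|\le\one_{[-\ell,\ell]}$. Between resets, Lemma \ref{chain} applies with
$b=f(u)+\ell^{-2}\Xi_x$. Integration by parts, Young's inequality and
\eqref{phi} give
$$
\ell^{-2}\!\int\vp\psi_H'(v)\Xi_x\le\int\vp\psi_H''(v)v_x^2
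+CLH\!\int\zeta^2\one_{\{u\ge H\}}+\frac{C}{H\ell^4}\int\vp\,\Xi^2 .
$$
The first term is cancelled by the dissipation in Lemma \ref{chain}. The stated
inequality follows, with $\theta=\rho*(\vp\psi_H'(v))$ on $\{H\le u<2H\}$ and
$$
\A_t=\frac CH\int_0^t\!\!\int\vp\big(\ell^{-4}\Xi^2+\rho^2*(s^0)^2\big)
+\sum_{\text{resets }r\le t}\int\vp\,|v(r)-v(r-)| .
$$

To estimate $\A$, let $\vp_i=\inf_{D_i}\vp_\ell$. By \eqref{phi},
$\vp\le C\vp_i\omega_i^{1/2}$. A reset of $Z_i$ changes $v$ by at most
$CH/\omega_i$, so it adds at most $CH\ell\vp_i$ to $\A$. By Cauchy--Schwarz,
$\Xi^2\le6\sum_i\omega_i(\chi*Z_i)^2$. Therefore
$$
\int\vp\,\Xi^2\le C\ell^2\sum_i\vp_i\int_\R\omega_i^2Z_i^2,\qquad
\int\vp\,\rho^2*(s^0)^2\le\frac C\ell\sum_i\vp_i\int_{D_i}(s^0)^2 .
$$
By \eqref{resets}, each of the three parts of $\A_\tau$ has expectation at most
$CH\ell^{-2}\sum_i\vp_ie_i$. This proves \eqref{error}, because
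$H\ell^{-2}=\bar\s^4/H^3$.
\end{proof}

We shall need a concave version. Let $\zeta$ have compact support in $(0,1)$,
and let $(b_k)_{k\ge k_0}$ be nonnegative and summable. Let
$v_k,\theta_k,\A^k$ be given by the proposition for $H=H_k$ and some
$\bar\s_k\ge\s_k$. Define
$$
F(y)=\sum_kb_k\,(y\wedge H_k),\qquad U=\sum_kb_k\big(u-\psi_{H_k}(v_k)\big),
\qquad Y_t=\int\vp\,U(t).
$$
The difference $u-\psi_{H_k}(v_k)$ equals $u$ if $u<H_k$, and lies in
$[H_k,2H_k]$ otherwise. Hence
\begin{equation}\label{sandwich}
F(u)\le U\le2F(u)\ \text{ where }u\ge0,\qquad U=F(u)\ \text{ where }u<H_{k_0}.
\end{equation}
Subtract the inequality of the proposition from \eqref{weak} and sum over $k$.
Before $T_n$ only finitely many truncations are nonzero. With $F'$ the right
derivative, we obtain
\begin{equation}\label{concave}
Y_t\ge Y_0+\int_0^t\!\!\int\big[\vp F'(u)f(u)-CL\zeta^2|F(u)|\big]+N_t-\A_t,
\end{equation}
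where $\A=\sum_kb_k\A^k$ and
$N_t=\int_0^t\int\sum_kb_k(\vp-\theta_k)\s(u)\,dW$.

\section{Explosions}\label{explosions}

We begin by showing that it is enough to consider large initial data.

\begin{lema}\label{push}
\textup{(a)} Let $\s>0$ on $\R$. Given $K,\delta>0$ and $w\in C_0([0,1])$, there
is $t_0>0$ such that
$\inf_{u_0\ge-K}\P^{u_0}(T\le t_0\text{ or }u(t_0)\ge w-\delta)>0$.

\textup{(b)} Let $u_0\ge0$, $u_0\not\equiv0$. There is an open interval
$J\subset(0,1)$ with the following property. For every $R>0$ there is $t_0$ such
that, with positive probability, either $T\le t_0$, or $u(t_0)\ge-1$ on $[0,1]$
and $u(t_0)\ge R$ on $J$.
\end{lema}

\begin{proof}
Fix $B>0$ and $0<\eta\le1/4$. By \eqref{small}, if $t_0$ is small and
$|s|\le\sup_{y<B+3}|\s(y)|$, then $|Z[s]|\le\eta$ up to time $t_0$ with
probability at least $1/2$. Take $\zeta\in C_c^\infty(0,1)$ with
$0\le\zeta\le1$, and put
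$$
h^0(t)=P_t(u_0\wedge1),\qquad h=h^0+Bt\zeta/t_0 .
$$
Suppose that $h^0-\eta\ge y_0$ on $[0,t_0]\times\operatorname{supp}\zeta$, and
that $\s>0$ on $[y_0,\infty)$. We claim that
\begin{equation}\label{pushed}
\P\big(T\le t_0\text{ or }u(t_0)\ge h(t_0)-\eta\big)\ge q_0>0,
\end{equation}
where $q_0$ depends only on $B,t_0,\zeta,y_0$ and $\s$.

Let $D=B/t_0+B\|\zeta''\|_\infty$. By Girsanov's theorem there is a measure
$\tilde\P$ under which $u$ solves \eqref{SPDE} up to $t_0\wedge T$, with a new
white noise and the extra reaction $D\one_{[y_0,B+3]}(u)$. The second moment of
$d\tilde\P/d\P$ is bounded in terms of the quantities just listed. So it is
enough to prove that the event in \eqref{pushed} has $\tilde\P$-probability at
least $1/2$.

Form $Z=Z[\s(u)\one_{\{u<B+3\}}]$ with the new noise. Suppose that $T>t_0$ and
$|Z|\le\eta$ up to $t_0$. Where $v=u-Z$ is below $h$ we have $u<B+3$, and hence
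$v_t-v_{xx}\ge D\one_{\{u\ge y_0\}}$. By (F4), $v\ge h^0$, so $u\ge y_0$ on the
support of $\zeta$. Since $h_t-h_{xx}\le D\one_{\operatorname{supp}\zeta}$, a
second use of (F4) gives $v\ge h$. This proves \eqref{pushed}.

For (a), take $B=\|w\|_\infty+K+1$, $\eta=\min(\delta/3,1/4)$ and $y_0=-K-1$.
Once $t_0$ is fixed, let $\zeta=1$ outside a neighbourhood of $\{0,1\}$ in which
$w$ and $KP_{t_0}1$ are at most $\delta/3$.

For (b), let $\zeta$ be supported in $\{u_0>0\}$ and equal to $1$ on an interval
$J$. Take $B=R+1$,
$\eta=y_0=\frac14\min_{\operatorname{supp}\zeta}(u_0\wedge1)$ and $t_0$ small.
\end{proof}

\begin{lema}\label{zeroone}
\textup{(a)} If $\s>0$ on $\R$, then \eqref{SPDE} is either global or explosive.

\textup{(b)} Suppose that for every open interval $J\subset(0,1)$ and every
$K>0$ there is $R>0$ such that $\P^{u_0}(T\le1)>0$ whenever
\begin{equation}\label{large}
u_0\ge-K\ \text{ on }[0,1],\qquad u_0\ge R\ \text{ on }J .
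\end{equation}
Then \eqref{SPDE} is explosive.
\end{lema}

\begin{proof}
(a) Let $q(u_0)=\P^{u_0}(T<\infty)$, and let $u^n$ solve the equation truncated
at $\pm n$. By the Markov property,
$|q(u_0)-\E^{u_0}q(u^n(t))|\le\P^{u_0}(T_n\le t)$. By \eqref{small} this tends
to zero with $t$, uniformly for $\|u_0\|_\infty\le n/2$. So $q$ is continuous,
by (F2).

If the equation is not global, $q$ is therefore bounded away from zero on a ball
of some radius $\delta$ around some $w$. By comparison, the same is true on
$\{u_0\ge w-\delta\}$. Lemma \ref{push}(a) gives $\inf_{u_0\ge-K}q(u_0)>0$ for
every $K$. By Lemma \ref{below}, $\E[K(n);\,n<T]$ is bounded in $n$, so
$\liminf K(n)<\infty$ a.s.\ on $\{T=\infty\}$. Thus $\limsup q(u(n))>0$ on that
event. But L\'evy's zero--one law says that $q(u(n))\to0$ there. Hence
$\P(T=\infty)=0$.

(b) Combine Lemma \ref{push}(b), the Markov property and part (a).
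\end{proof}

For the rest of the section fix $J$, $K$ and a nonzero
$\zeta\in C_c^\infty(J)$ with $0\le\zeta\le1$. Let $\vp=\zeta^4$ and
$|\vp|=\int\vp$, and let $u_0$ satisfy \eqref{large}. By Lemma \ref{below} we
can fix $K'>K$, independent of $u_0$, such that the first time $\vartheta$ at
which $\min u=-K'$ satisfies $\P(\vartheta\le1)\le1/8$. We put
$\vartheta=\infty$ if there is no such time before $T$.

Let $c_0=1/(8C_*)$ and assume that, from some index on,
\begin{equation}\label{dyadic}
\sum_k\frac{2^k}{f_k}<\infty,\qquad \s_k^4\le c_0\,8^kf_k .
\end{equation}
We use \eqref{concave} with $\bar\s_k^4=c_0H_k^3f_k$ and
$$
b_k=\sum_{j=k_0}^k\frac{4^{j-k}}{f_j},\qquad\text{so that}\qquad
\eta:=\sum_{k\ge k_0}b_kH_k=2\sum_{j\ge k_0}\frac{H_j}{f_j}.
$$
Thus $\eta\to0$ as $k_0\to\infty$. Take $k_0$ so large that $H_{k_0}\ge K'$, and
that $\ell^2=H_k/(c_0f_k)\le1$ for $k\ge k_0$. Then $|F(u)|\le\eta$ before
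$\vartheta$.

On $\{u\in I_k\}$ we have $F'(u)f(u)\ge b_{k+1}f_k\ge b_kf_k/4$. On the same set
the integrand that bounds $\E\A$ in \eqref{error} is
$$
C_*b_kH_k\ell^{-2}(\vp+L^2\ell^4)\le\tfrac18b_kf_k\vp+C_*L^2\eta .
$$
Let $X(t)=|\vp|^{-1}\int\vp\one_{\{u(t)\ge H_{k_0}\}}$. Since $b_kf_k\ge1$, every
stopping time $\tau\le1\wedge\vartheta\wedge T_n$ satisfies
\begin{equation}\label{lyap}
\E Y_\tau\ge Y_0+\frac{|\vp|}8\,\E\int_0^\tau X\,dt-C_\zeta\,\eta\,\E\tau,
\end{equation}
where $C_\zeta$ depends only on $\zeta$.

Choose $t_0\le1$ with $C_\zeta t_0\le|\vp|/15$, and then $k_0$ with
$\eta\le t_0/96$. As $y-\psi_H(y)=3H/2$ for $y\ge2H$, we can finally choose $R$
so that $Y_0\ge\frac75\eta|\vp|$. By \eqref{sandwich},
$Y\le\eta|\vp|(1+X)\le2\eta|\vp|$. Let $\tau=t_0\wedge\vartheta\wedge T_n$.
Applying \eqref{lyap} to $t\wedge\tau$ and to $\tau$, we find
$$
\E X(t\wedge\tau)\ge\tfrac13\quad(t\le t_0),\qquad
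\E\int_0^\tau X\,dt\le8\eta\le\frac{t_0}{12}.
$$
Integrating the first inequality over $[0,t_0]$ gives
$t_0/3\le t_0/12+t_0\P(\tau<t_0)$. Hence $\P(\tau<t_0)\ge1/4$, and so
$\P(T_n\le1)\ge1/8$ for all $n$. Together with Lemma \ref{zeroone}(b), this
establishes our first result.

\begin{teo}\label{teo.osgood}
Assume \eqref{H} and \eqref{dyadic}. Then \eqref{SPDE} is explosive. In
particular, if $\s>0$ on $\R$, then $\P^{u_0}(T<\infty)=1$ for every
$u_0\in C_0([0,1])$.
\end{teo}

\begin{rem}
If $f$ is eventually nondecreasing, \eqref{osgood} and \eqref{quarter} imply
\eqref{dyadic}. This covers the convex reactions and constant $\s$ of \cite{BG}.
\end{rem}

When $\s$ is close to $u^{3/2}$, a smaller reaction is enough.

\begin{teo}\label{teo.super}
Assume \eqref{H}, \eqref{R} with $a>0$, and $S(\infty)=\infty$. There is
$\kappa_2<\infty$, depending only on $A$, such that \eqref{SPDE} is explosive if
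$\liminf_{y\to\infty}f(y)/f_c(y)>\kappa_2$.
\end{teo}

\begin{proof}
We use \eqref{concave} with $\bar\s_k=\s_k$ and $b_k=1/S_{k-1}-1/S_k$,
$k\ge1$. Then $F'=1/S_k$ on $I_k$. Put
$$
g=\s F',\qquad D_t=\int_0^t\!\!\int\vp\,g(u)^2,\qquad y(t)=\int\vp F(u(t)).
$$
By hypothesis, $F'f\ge c\kappa_2g^2-C'$ on $\R$. On $I_k$, $k\ge1$, we have
$$
b_k\le\frac C{S_k},\qquad
b_k\frac{\s_k^4}{H_k^3}=\frac{\s_k^2}{S_{k-1}S_k}\le Cg^2,\qquad
\ell_k^4g^2\le\frac{\ell_k^4\s_k^2}{m_k^2}=\ell_k\le C' .
$$
Hence, for stopping times $\tau\le1$,
\begin{equation}\label{AN}
\E\A_\tau+\E\langle N\rangle_\tau\le C\,\E D_\tau+C' .
\end{equation}

Since $a>0$, \eqref{Sgrowth} shows that $F(\infty)=\infty$ and that
$F\le C'H_k/S_k\le C'g$ on $I_k$. Thus $|F(u)|\le C'(1+|g(u)|)$ before
$\vartheta$, and so $CL\zeta^2|F(u)|\le\vp g(u)^2+C'$. By \eqref{sandwich},
$y\le Y\le2y+C'$. Consequently, for $t<1\wedge\vartheta\wedge T$,
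\begin{equation}\label{growth}
2y(t)\ge y_0+(c\kappa_2-1)D_t+N_t-\A_t-C',\qquad
y(t)^2\le C'\Big(1+\frac{dD_t}{dt}\Big),
\end{equation}
where $y_0=y(0)$. These estimates use only $u_0\ge-K'$.

Suppose $y_0\ge y_*$, a large constant. Let $\tau$ be the minimum of
$\vartheta\wedge T$ and the first time at which $D=\delta y_0$ or $y=y_0/8$. The
second inequality in \eqref{growth} gives $\tau\le C'/y_0\le1$. By \eqref{AN} we
can fix $\delta$, depending only on $A$, and then $y_*$, so that
$$
\P\Big(\sup_{t<\tau}(\A_t+|N_t|)>y_0/4\Big)\le\tfrac1{32}.
$$
Choose $\kappa_2$ with $(c\kappa_2-1)\delta\ge8$. Outside the last event,
\eqref{growth} gives $y(t)\ge y_0/4+4D_t/\delta$ for $t<\tau$. If moreover
$\tau<\vartheta\wedge T$, then $D_\tau=\delta y_0$ and $y(\tau)\ge4y_0$.
Therefore
$$
\E\big[y(\tau)^{-1};\,\tau<\vartheta\wedge T\big]
\le\frac1{4y_0}+\frac1{32}\cdot\frac8{y_0}=\frac1{2y_0}.
$$

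We repeat this stage by the strong Markov property, as long as the previous
stage ended before $\vartheta\wedge T$ with $y\ge y_*$. Let $y_n$ be the value
of $y$ at the end of the $n$th stage. Put $y_n=\infty$ if that stage ends at
$\vartheta\wedge T$ or is not started. Then $\E\sum_{n\ge0}1/y_n\le2/y_0$, so
$\sum1/y_n\le4/y_0$ with probability at least $1/2$.

If $y_0$ is large, then on this event no $y_n$ is below $y_*$, and all the
stages together last less than one unit of time. Either a stage ends at
$\vartheta\wedge T$, or there are infinitely many stages and $y_n\to\infty$. In
both cases $\vartheta\wedge T\le1$. Since $y_0\ge F(R)|\vp|$, we get
$\P(T\le1)\ge3/8$ for large $R$, and Lemma \ref{zeroone}(b) applies.
\end{proof}

\section{Explosions caused by the noise}\label{noise}

In this section and the next we assume \eqref{R}, with $a=0$ allowed. We first
remove the negative values and the boundary. Let
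$Z=Z[\s(u)\one_{\{1\le u<2\}}]$ and
$$
\tau^*=1\wedge\inf\{t:\|Z(t)\|_\infty=1/8\}.
$$
By \eqref{small} there is $t_0\in(0,1)$ such that $\P(\tau^*\le t_0)\le1/4$ for
every $u_0$. For $t<\tau^*\wedge T$ define
$$
V=\psi(u-Z),\qquad M=\int V,\qquad s=\s(u)\one_{\{u\ge2\}},
$$
with $V$ and $s$ extended by zero to $\R$. Then $(u-2)^+\le V\le u^+$. Lemma
\ref{chain}, with $H=1$ and $\rho=0$, shows that weakly on $\R$
$$
dV=(V_{xx}+b)\,dt+s\,dW,\qquad b\text{ integrable},\quad
b\le f(u)\one_{\{u\ge1\}} .
$$

Let $G(x)=\frac2\pi(1+x^2)^{-2}$. For $k\ge2$ and a constant $B$ to be chosen,
let $r_k=B\ell_k$ and $G_k(x)=r_k^{-1}G(x/r_k)$. Fix a smooth concave $\Theta$
with $\Theta(z)=z$ for $z\le1$ and $\Theta'(z)=z^{-1/2}$ for $z\ge2$. Define
\begin{gather*}
z_k=H_k^{-1}G_k*V,\qquad\Phi_k=H_k\int_\R\Theta(z_k)\,dx\le M,\\
\alpha_k=G_k*\Theta'(z_k)\le1,\qquad\beta_k=H_k^{-1}G_k^2*|\Theta''(z_k)| .
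\end{gather*}

\begin{lema}\label{averages}
One can fix $B$, depending only on $A$, so that
\begin{equation}\label{dPhi}
d\Phi_k\le\int\big(\alpha_kf(u)\one_{\{u\ge1\}}-\tfrac14\beta_ks^2\big)dx\,dt
+\int\alpha_ks\,dW
\end{equation}
and
\begin{equation}\label{measure}
\frac{\s_k^2}{m_k}\int_\R|\Theta''(z_k)|\le C\int\beta_ks^2 .
\end{equation}
\end{lema}

\begin{proof}
Write $z=z_k$ and $r=r_k$. Until $B$ is fixed, constants do not depend on it.
Apply It\^o's formula for each $x$ and integrate. The martingale part is as
stated, and the drift of $\Phi_k$ is
\begin{equation}\label{drift}
H_k\int|\Theta''(z)|z_x^2+\int\alpha_kb-\frac12\int\beta_ks^2 .
\end{equation}
Let $U=H_k^{-1}V\one_{\{V\ge H_k/2\}}$. Then $G_k*U\le z\le G_k*U+1/2$. Where
$U>0$ we have $u\ge V\ge2$, so $s\ge c\s_kU$ by \eqref{R}. We claim that
\begin{equation}\label{cover}
\int|\Theta''(z)|\le Cr\int|\Theta''(z)|\,G_k^2*U^2 .
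\end{equation}

To prove it, rescale so that $r=1$, and let $\mu_i=\int_i^{i+1}U$. Only points
$x$ with $z(x)\ge1$ matter. For such $x$ choose an integer $i=i(x)$ that
maximizes $\mu_i(1+|x-i|)^{-2}$. Then
$$
\tfrac12\le G*U(x)\le C\sum_n\mu_n(1+|x-n|)^{-4}\le C\mu_i(1+|x-i|)^{-2}.
$$
So $\mu_i\ge c$ and $|x-i|\le C\mu_i^{1/2}$. Maximality also gives
$\mu_n\le\mu_i(1+|i-n|)^2$ for all $n$. Hence $c_1\mu_i\le z\le C\mu_i$ on
$[i,i+1]$, with $c_1>0$ absolute.

If $c_1\mu_i<2$, then $|x-i|\le C$ and $G^2*U^2(x)\ge c\mu_i^2\ge c$. These
points contribute to the left side of \eqref{cover} at most a multiple of the
right side. If $c_1\mu_i\ge2$, the set $\{x:i(x)=i\}$ has measure at most
$C\mu_i^{1/2}$, while
$$
\int_i^{i+1}|\Theta''(z)|\,G^2*U^2\ge c\mu_i^{-3/2}\mu_i^2=c\mu_i^{1/2}.
$$
Summing over these $i$ proves \eqref{cover}.

Next, $\|G_k'/G_k\|_{L^2}^2+\|G_k'\|_{L^1}\le C/r$. By Cauchy--Schwarz,
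$z_x^2\le Cr^{-1}G_k^2*U^2+Cr^{-2}$. Using \eqref{cover}, the first term of
\eqref{drift} is at most
$$
\frac{CH_k}{r}\int|\Theta''(z)|\,G_k^2*U^2
\le\frac{CH_k^2}{r\s_k^2}\int\beta_ks^2=\frac CB\int\beta_ks^2 .
$$
A large $B$ gives \eqref{dPhi}, and then \eqref{cover} gives \eqref{measure}.
\end{proof}

We record some pointwise estimates. The form of $G$ implies
$$
z_k(x)\ge c\,z_k(y)(1+|x-y|/r_k)^{-4},\qquad|\partial_xz_k|\le2z_k/r_k .
$$
We combine the first bound with $\Theta'(z)\le Cz^{-1/2}$, and we use the second
for $|x-y|\le r_k/4$. This gives
\begin{equation}\label{alphabeta}
\alpha_k\le Cz_k^{-1/2},\qquad\beta_k\ge c\,m_k^{-1}z_k^{-3/2}
\qquad\text{wherever }z_k\ge4 .
\end{equation}
For $x\in[0,1]$ let $j=j(x)$ be the least $k\ge2$ with $z_k(x)<4$. It is finite
because $V$ is bounded. Since $r_{k+1}\asymp r_k$, we have $z_k\le Cz_{k+1}$.
Also $G_2\ge1/C'$ on $[-1,1]$. Therefore
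\begin{equation}\label{crossing}
\begin{aligned}
j=2&\ \Longrightarrow\ M\le C',\\
j>2&\ \Longrightarrow\ 4\le z_{j-1}(x)\le C\ \text{ and }\
\beta_{j-1}(x)\ge c/m_{j-1}.
\end{aligned}
\end{equation}

\begin{teo}\label{teo.noise}
Assume \eqref{H}, \eqref{R} and $S(\infty)<\infty$. Then \eqref{SPDE} is
explosive.
\end{teo}

\begin{proof}
We check the hypothesis of Lemma \ref{zeroone}(b). Fix $J$ and $K$, and let
$u_0$ satisfy \eqref{large} with $R$ large. By comparison we may assume $f=0$
and $u_0\le R$. Then $X_t=e^{\pi^2t}\int u(t,x)\sin(\pi x)\,dx$ is a local
martingale with $X_0\ge R/C'$. Let $\tau$ be the minimum of $t_0$, $\tau^*$,
$T_n$ and the first time at which $X=X_0/2$.

Before $\tau$ we have $M\ge\int(u-2)^+\ge R/C'$. This has two consequences.
First, $\int s^2\ge R^2/C'$ by \eqref{R}. Second, $j>2$ on $[0,1]$, so
$\sum_km_k\beta_k\ge c$ there by \eqref{crossing}. Now \eqref{dPhi} gives
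$\E\int_0^\tau\int\beta_ks^2\le4\Phi_k(0)\le4R$, and hence
$$
\E\int_0^\tau\!\!\int s^2\le CR\sum_km_k\le C'R .
$$
It follows that $\E\tau\le C'/R$ and $\E\langle X\rangle_\tau\le C'R$. So the
events $\{\tau=t_0\}$ and $\{X_\tau=X_0/2\}$ have probability at most $C'/R$. We
conclude that $\P(T_n\le t_0)\ge3/4-C'/R$ for all $n$.
\end{proof}

\section{Global solutions}\label{global}

\begin{teo}\label{teo.global}
Assume \eqref{H}, \eqref{R} and $S(\infty)=\infty$. There is $\kappa_1>0$,
depending only on $A$, such that \eqref{SPDE} is global if
$\limsup_{y\to\infty}f(y)/f_c(y)<\kappa_1$.
\end{teo}

\begin{proof}
We take $\kappa_1\le1$. There is $i_0\ge2$ such that $S_{i_0}\ge1$ and
\begin{equation}\label{fbound}
f\le C\kappa_1\s^2/S_i\quad\text{on }I_i,\qquad i\ge i_0 .
\end{equation}
Let $Q_t=\int_0^t\int\s(u)^2$.

\smallskip
\emph{Step 1: $Q_{\tau^*\wedge T}<\infty$ almost surely.}
Let $b_k=m_kS_k^{-5/4}$. Comparing sums with integrals,
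\begin{equation}\label{sums}
\sum_{k\ge n}b_k\le5S_n^{-1/4},\qquad\sum_{k\le n}b_kS_k^{1/2}\le4S_n^{1/4}.
\end{equation}
Define $\Phi=(1+M)^{1/2}+\sum_{k\ge2}b_k\Phi_k$ and
$$
\alpha=\tfrac12(1+M)^{-1/2}+\sum_{k\ge2}b_k\alpha_k,\qquad
\beta=\tfrac12(1+M)^{-3/2}+\sum_{k\ge2}b_k\beta_k .
$$
Before $T_n$ we have $\Phi_k=M$ for all large $k$. By \eqref{dPhi} and It\^o's
formula, the drift of $\Phi$ is at most
$\int(\alpha f(u)\one_{\{u\ge1\}}-\frac14\beta s^2)$. Since $\alpha\le C'$, the
points with $u<H_{i_0}$ contribute at most $C'$ to the first term.

Consider a point $x$ with $u\in I_i$, $i\ge i_0$, and let $j=j(x)$. If $j=2$,
then $\beta\ge1/C'$ by \eqref{crossing}. As $S_i\to\infty$, we get
$\alpha f(u)\le\beta s^2/16$ once $i_0$ is large enough.

If $j>2$, then $\beta\ge cS_j^{-5/4}$ by \eqref{crossing}. We claim that
\begin{equation}\label{alpha}
\alpha\le CS_i\beta+CS_i^{-1/4}.
\end{equation}
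The first term of $\alpha$ is at most $S_i\beta$ if $1+M\le S_i$, and at most
$S_i^{-1/2}$ otherwise. The terms with $k\ge i\wedge j$ add up to at most
$5S_{i\wedge j}^{-1/4}$, and for $j\le i$ this is at most $CS_i\beta$. For
$k<i\wedge j$ we have $z_k\ge4$, so \eqref{alphabeta} applies. It gives
$\alpha_k\le CS_i\beta_k$ if $m_kz_k\le S_i$, and
$\alpha_k\le C(S_k/S_i)^{1/2}$ otherwise. Now \eqref{sums} proves \eqref{alpha}.

By \eqref{fbound} and \eqref{alpha},
$$
\alpha f(u)\le C\kappa_1\big(\beta s^2+\s_i^2S_i^{-5/4}\big).
$$
If $i\ge j$, then $\s_i^2S_i^{-5/4}\le C\beta s^2$. If $i<j$, then \eqref{R},
\eqref{Sgrowth} and \eqref{crossing} give
$$
\s_i^2S_i^{-5/4}\le C\s_{j-1}^2S_{j-1}^{-5/4}
\le C\sum_{k\ge2}b_k\frac{\s_k^2}{m_k}|\Theta''(z_k(x))| .
$$
By \eqref{measure}, the integral of the right hand side is at most
$C\int\beta s^2$.

Thus, if $\kappa_1$ is small in terms of $A$, the drift of $\Phi$ is at most
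$C'-\frac18\int\beta s^2$. So $\Phi_t+\frac18\int_0^t\int\beta s^2+C'(1-t)$,
stopped at $\tau^*\wedge T_n$, is a nonnegative supermartingale. Letting
$n\to\infty$, we see that $M$ and $\int_0^t\int\beta s^2$ are a.s.\ bounded on
$[0,\tau^*\wedge T)$. Since $\beta\ge\frac12(1+M)^{-3/2}$ and $\s$ is bounded on
$(-\infty,2]$, Step 1 is proved.

\smallskip
\emph{Step 2: $\P(T\le1,\ Q_T<Q_*)=0$ for every constant $Q_*$.}
Take $k_1\ge i_0$ with $u_0\le H_{k_1}$, and $\ve,\delta\in(0,1)$. Define
$$
w_{k_1-1}=0,\qquad w_{k_1}=\ve,\qquad
w_k=w_{k-1}+\delta m_kw_{k-1}^2\quad(k_1<k\le k_2),
$$
where $k_2\ge k_1$ is the first index with $m_{k_2+1}w_{k_2}\ge1$. Such an index
exists. Otherwise $1/w_{k-1}-1/w_k\ge\delta m_k/2$ for all $k>k_1$, which
contradicts $\sum m_k=\infty$. Put $w_k=w_{k_2}$ for $k>k_2$. Then
$w_k\le2w_{k-1}$ for all $k>k_1$.

For $k_1\le k\le k_2$ apply Proposition \ref{itoineq} with $\vp\equiv1$,
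$H=H_k$ and $\bar\s=\s_k$. Add the inequalities with the weights
$w_k-w_{k-1}$, and call $N$ and $\A$ the resulting martingale and increasing
parts. Let $Q^k_t=\int_0^t\int\s(u)^2\one_{\{u\in I_k\}}$. The left hand sides
are nonnegative and the initial terms vanish. Hence, by \eqref{fbound},
\begin{equation}\label{Nbounds}
-N_t\le\A_t+C\sum_{k\ge k_1}\frac{w_k}{S_k}Q^k_t,\qquad
\langle N\rangle_t\ge\sum_{k>k_1}w_{k-1}^2Q^k_t .
\end{equation}

Let $H=H_{k_2+1}$ and $\ell=\ell_{k_2+1}$. Let $\tau$ be the first time at which
$t=1$, $Q=Q_*$, $\langle N\rangle=1$ or $\max u=2H$. Then $\tau<T$. Since
$\s_k^4/H_k^3=\s_k^2/m_k$, estimate \eqref{error} gives
$$
\E\A_\tau\le C\sum_k\frac{w_k-w_{k-1}}{m_k}\,\E Q^k_\tau
\le\frac{C\ve Q_*}{m_{k_1}}+C\delta\,\E\langle N\rangle_\tau .
$$
We also have $w_k/S_k\le\delta w_k^2+\delta^{-1}S_{k_1}^{-2}$. So
\eqref{Nbounds} yields
$$
\E N_\tau^-\le C\delta\,\E\langle N\rangle_\tau
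+CQ_*\big(\ve/m_{k_1}+\ve^2+\delta^{-1}S_{k_1}^{-2}\big).
$$
In the other direction, let $\chi(x)=\sqrt{1+x^2}-1$. Then $\chi\le|x|$ and
$\chi+\chi''/2\ge c$. As $\langle N\rangle_\tau\le1$, It\^o's formula for
$(1+\langle N\rangle)\chi(N)$ gives
$$
c\,\E\langle N\rangle_\tau\le2\,\E|N_\tau|=4\,\E N_\tau^- .
$$
Fixing $\delta$ small in terms of $A$, we obtain
$$
\E\langle N\rangle_\tau\le\ve':=CQ_*\big(\ve/m_{k_1}+\ve^2+S_{k_1}^{-2}\big).
$$
We can make $\ve'$ arbitrarily small by choosing first $k_1$ and then $\ve$.

It remains to see that $u$ is unlikely to reach $2H$. Let
$O=\{(t,x):t\le\tau,\ H\le u<2H\}$ and $k=k_2+1$. By \eqref{Nbounds} and the
choice of $k_2$, we have $\s_k^2|O|\le Cm_k^2\langle N\rangle_\tau$. Hence
$\E|O|\le C\ell^3\ve'$. Let $\tilde Z$ solve \eqref{damped} with integrand
$\s(u)\one_O$. By Lemma \ref{maximal}, $\E\sup\tilde Z^8\le CH^8\ve'$.

Suppose that $|\tilde Z|\le H/4$, and let $v=u-\tilde Z$. Before $\tau$, wherever
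$v>5H/4$ we have $H<u<2H$. There, by (F3) and \eqref{fbound},
$$
v_t-v_{xx}=f(u)+\ell^{-2}\tilde Z\le CH\ell^{-2}\one_O .
$$
By (F4), $v\le5H/4+CH\ell^{-2}\,\Gamma\star\one_O$. Splitting the time integral
at $r$ gives $\Gamma\star\one_O\le r+r^{-1/2}|O|$ for every $r>0$. Therefore,
up to time $\tau$,
$$
u\le\tfrac32H+CH\,(|O|/\ell^3)^{2/3}.
$$
By Markov's inequality, $\P(\max u(\tau)=2H)\le C\ve'$. On the event
$\{T\le1,\ Q_T<Q_*\}$ we must have $\max u(\tau)=2H$ or
$\langle N\rangle_\tau=1$. Its probability is thus at most $C\ve'$, and Step 2
follows.

\smallskip
The two steps give $T>\tau^*$ almost surely, for every $u_0$. Restart the
solution at $\tau^*$ and repeat. Each round lasts more than $t_0$ with
conditional probability at least $3/4$. Hence $T=\infty$ almost surely.
\end{proof}

\section{The critical reaction}\label{critical}

For a nondegenerate noise the constants $\kappa_1$ and $\kappa_2$ can be
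replaced by a single one.

\begin{teo}\label{teo.critical}
Assume \eqref{H}, \eqref{R} with $a>0$, and $\s>0$ on $\R$.
\begin{enumerate}
\item If $S(\infty)<\infty$, then $\P^{u_0}(T<\infty)=1$ for every $f$ and $u_0$.
\item If $S(\infty)=\infty$, there is $\kappa_c\in[\kappa_1,\kappa_2]$, depending
only on $\s$, such that for every $u_0$
$$
\P^{u_0}(T<\infty)=
\begin{cases}
0&\text{if }\limsup_{y\to\infty}f(y)/f_c(y)<\kappa_c,\\
1&\text{if }\liminf_{y\to\infty}f(y)/f_c(y)>\kappa_c .
\end{cases}
$$
\end{enumerate}
\end{teo}

\begin{proof}
Part (1) is Theorem \ref{teo.noise}. For (2), we first note that being global
depends only on the values of $f$ near $+\infty$. Indeed, let $f=\tilde f$ there
and suppose that $\P(T\le t)>0$ for $f$. By Lemma \ref{below}, for some $K'$
there is a positive probability that $T\le t$ and $u>-K'$ before $T$. The
function $(\tilde f-f)/\s$ is bounded on $[-K',\infty)$. By Girsanov's theorem,
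the same event has positive probability for $\tilde f$.

Let $f^\kappa(y)=\kappa f_c(y\vee2)$, and let $\kappa_c$ be the supremum of those
$\kappa$ for which $f^\kappa$ gives a global equation. By Theorems
\ref{teo.super} and \ref{teo.global}, $\kappa_1\le\kappa_c\le\kappa_2$.

If $\limsup f/f_c<\kappa<\kappa_c$, then $f$ agrees near $+\infty$ with
$f\wedge f^\kappa$, which gives a global equation by comparison. If
$\liminf f/f_c>\kappa>\kappa_c$, then $f$ agrees near $+\infty$ with
$f\vee f^\kappa$, which does not. Lemma \ref{zeroone}(a) finishes the proof.
\end{proof}

\begin{coro}\label{powers}
Assume \eqref{H}, and let $f(y)=\lambda y^p$ and $\s(y)=y^\gamma$ for $y\ge1$,
with $\lambda>0$ and $p,\gamma\ge0$.
\begin{enumerate}
\item The equation is explosive if $\gamma>3/2$, if $p>\max(1,4\gamma-3)$, or if
$(p,\gamma)=(3,3/2)$.
\item It is global if $\gamma\le3/2$ and either $p\le1$ or $p<4\gamma-3$.
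\item In the remaining case, $p=4\gamma-3$ with $1<\gamma<3/2$, it is global for
$\lambda<\kappa_1(3-2\gamma)$ and explosive for $\lambda>\kappa_2(3-2\gamma)$,
where $\kappa_1,\kappa_2$ are absolute constants. If $\s>0$ on $\R$, the
transition occurs at a single value of $\lambda$.
\end{enumerate}
\end{coro}

\begin{proof}
If $p>\max(1,4\gamma-3)$, then \eqref{dyadic} holds. If $\gamma>3/2$, then
$S(\infty)<\infty$. If $p,\gamma\le1$, the coefficients are Lipschitz on every
half line $[-K',\infty)$, and the equation is global by Lemma \ref{below}.

In all other cases $1<\gamma\le3/2$, and \eqref{R} holds with $a=\gamma-1$ and
$A=3/2$. We have $f_c(y)\sim(3-2\gamma)y^{4\gamma-3}$ if $\gamma<3/2$, and
$f_c(y)=y^3/\log y$ if $\gamma=3/2$. Apply Theorems \ref{teo.super},
\ref{teo.global} and \ref{teo.critical}.
\end{proof}

\begin{rem}
By Theorems \ref{teo.noise} and \ref{teo.global}, under \eqref{R} the equation
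with $f=0$ is global if and only if $\int^\infty y^2\s(y)^{-2}dy=\infty$. For
$\s\sim y^{3/2}(\log y)^\mu$ this means $\mu\le1/2$.

Near linear growth, let $\s\sim y(\log y)^\mu$ and $f\sim y(\log y)^\nu$, with
$\mu\ge0$ and $\nu>1$. Then $f_c\sim y(\log y)^{4\mu}$. The equation is explosive
for $\nu>4\mu$ and global for $\nu<4\mu$. So the exponent $1/4$ of \cite{JO} is
sharp in this range too.
\end{rem}

\begin{rem}
The conjecture in \cite{SZ} concerns nonnegative solutions on a circle, with
$\lambda=1$. The proof of Theorem \ref{teo.super} for large data uses only
compactly supported test functions and a lower bound on $u$, so it applies
there unchanged. Rescaling the length of the domain multiplies $f$ and $f_c$ by
the same factor. Hence solutions on the circle explode with positive probability
when $p=4\gamma-3$ and $0<3-2\gamma<1/\kappa_2$, contrary to the conjecture. The
global existence part has been proved here only for Dirichlet conditions.
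\end{rem}

\begin{thebibliography}{99}

\bibitem{CZ} Y.~Chen and T.~Zhang.
Non-blowup of stochastic heat equations by noise.
arXiv:2609.13963, 2026.

\bibitem{DPKZ} G.~Da Prato, S.~Kwapie\'n and J.~Zabczyk.
Regularity of solutions of linear stochastic equations in Hilbert spaces.
{\em Stochastics}, 23:1--23, 1987.

\bibitem{DKZ} R.~C. Dalang, D.~Khoshnevisan and T.~Zhang.
Global solutions to stochastic reaction--diffusion equations with super-linear
drift and multiplicative noise.
{\em Ann. Probab.}, 47:519--559, 2019.

\bibitem{DMP} C.~Donati-Martin and \'E.~Pardoux.
White noise driven SPDEs with reflection.
{\em Probab. Theory Related Fields}, 95:1--24, 1993.

\bibitem{BG} J.~Fern\'andez Bonder and P.~Groisman.
Time--space white noise eliminates global solutions in reaction--diffusion
equations.
{\em Physica D}, 238:209--215, 2009.

\bibitem{FKN} M.~Foondun, D.~Khoshnevisan and E.~Nualart.
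Instantaneous everywhere-blowup of parabolic SPDEs.
{\em Probab. Theory Related Fields}, 190:601--624, 2024.

\bibitem{FN} M.~Foondun and E.~Nualart.
The Osgood condition for stochastic partial differential equations.
{\em Bernoulli}, 27:295--311, 2021.

\bibitem{HWW} E.~P. Hsu, Y.~Wang and Z.~Wang.
Stochastic De Giorgi iteration and regularity of stochastic partial differential
equations.
{\em Ann. Probab.}, 45:2855--2866, 2017.

\bibitem{JO} M.~Joseph and S.~Ovhal.
Blowup for the multiplicative stochastic heat equation with superlinear drift.
arXiv:2511.23403, 2025.

\bibitem{M1} C.~Mueller.
Long time existence for the heat equation with a noise term.
{\em Probab. Theory Related Fields}, 90:505--517, 1991.

\bibitem{M2} C.~Mueller.
The critical parameter for the heat equation with a noise term to blow up in
finite time.
{\em Ann. Probab.}, 28:1735--1746, 2000.

\bibitem{MS} C.~Mueller and R.~Sowers.
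Blowup for the heat equation with a noise term.
{\em Probab. Theory Related Fields}, 97:287--320, 1993.

\bibitem{PZ} S.~Peszat and J.~Zabczyk.
Strong Feller property and irreducibility for diffusions on Hilbert spaces.
{\em Ann. Probab.}, 23:157--172, 1995.

\bibitem{S1} M.~Salins.
Solutions to the stochastic heat equation with polynomially growing
multiplicative noise do not explode in the critical regime.
{\em Ann. Probab.}, 53:223--238, 2025.

\bibitem{S2} M.~Salins.
Global solutions to the stochastic heat equation with superlinear accretive
reaction term and polynomially growing multiplicative noise.
arXiv:2409.15527, 2024.

\bibitem{SZ} M.~Salins and Y.~Zhang.
Positive probability of explosion for stochastic heat equation with superlinear
accretive reaction term and polynomially growing multiplicative noise.
arXiv:2605.11319, 2026.

\bibitem{W} J.~B. Walsh.
An introduction to stochastic partial differential equations.
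In {\em \'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV}, Lecture Notes
in Math. 1180, pages 265--439. Springer, 1986.

\end{thebibliography}
\end{document}
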